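# An exact criterion for semisymmetry of biprimitive graphs of almost simple groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let an almost simple group with socle $T$ act primitively on both parts of a bipartite graph that is neither complete bipartite nor edgeless. We prove that if some automorphism interchanges the parts, then some automorphism normalising $T$ does so. This gives a necessary and sufficient condition for semisymmetry inside $\mathrm{Aut}(T)$, with no exceptions. For alternating $T$ we also determine the full automorphism groups of the resulting semisymmetric graphs.

## 1. Introduction

All groups and graphs are finite. A graph is *semisymmetric* if it is regular and edge-transitive but not vertex-transitive.

Let $G$ be almost simple with socle $T$, let $L,R$ be core-free maximal subgroups of $G$, and let $D$ be a union of double cosets $RgL$. The bi-coset graph $\mathrm B(G,L,R,D)$ of Du and Xu [DX] has the right cosets of $L$ and of $R$ as its parts, with $Lx\sim Ry$ if and only if $yx^{-1}\in D$. Apart from complete bipartite and edgeless graphs, every bipartite graph on whose two parts $G$ acts primitively has this form.

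### Previous results

Classifications are known for particular orders and valencies [II, DX, CL]. The best general result I know is due to Gan, Liu and Xia [GLX, Theorem 1.1]. For $H$ core-free and maximal of index $d$ in $G$, they prove that $\mathrm B(G,H,H,HgH)$ is semisymmetric, with automorphism group $\mathrm{Aut}(T)$, provided that:

- **(a)** $HgH\ne Hg^{-1}H$;
- **(b)** every overgroup of $G$ in $S_d$, other than $A_d$ and $S_d$, has socle $T$;
- **(c)** $\mathrm{Aut}(T)=G(K\cap K^g)$ for some core-free maximal subgroup $K\ge H$ of $\mathrm{Aut}(T)$.

For alternating socle they obtain exact criteria when $L=R$ and (b) holds, and when the parts have odd size [GLX, Propositions 5.1 and 1.7]. Their classification [GLX, Theorem 1.5] does not in general decide semisymmetry when (b) fails or when $L$ and $R$ are not conjugate.

A criterion resembling (iii) below appears in [N, Corollary 6.1] for certain bi-Cayley graphs of prime valency. There the simple group is regular on each part, which never happens in our setting.

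### New results

Write $L_0,R_0,D_0$ for the intersections of $L,R,D$ with $T$.

**Theorem 1.** *Let $\Gamma=\mathrm B(G,L,R,D)$ with $\emptyset\ne D\ne G$. The following are equivalent.*

- *(i) $\Gamma$ is vertex-transitive.*
- *(ii) Some automorphism of $\Gamma$ interchanges the parts and normalises $T$.*
- *(iii) There are $\alpha\in\mathrm{Aut}(T)$ and $s\in T$ with $L_0^\alpha=R_0$, $R_0^\alpha=L_0^s$ and $sD_0^\alpha=D_0^{-1}$.*

Neither (b) nor (c) is assumed, $L$ and $R$ need not be conjugate, and $G$ need not be edge-transitive.

**Corollary 2.** *Let $|L|=|R|$, $G\ne RL$ and $\Gamma=\mathrm B(G,L,R,RgL)$.*

1. *$\Gamma$ is semisymmetric if and only if (iii) fails. In that case $\mathrm{Aut}(\Gamma)$ is almost simple.*
2. *If $L_0$ and $R_0$ are not conjugate in $\mathrm{Aut}(T)$, then $\Gamma$ is semisymmetric for every $g$.*
3. *If $L=R$, then $\Gamma$ is semisymmetric if and only if no element of $N_{\mathrm{Aut}(T)}(L_0)$ maps $D_0$ to $D_0^{-1}$.*
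4. *If $L=R=H$ and (c) holds, then $\Gamma$ is semisymmetric if and only if (a) holds.*

**Theorem 3.** *Let $G=A_n$ or $S_n$ with $n\ge7$, and let $\Gamma$ be as in Corollary 2.*

**(A)** *After replacing $R$ by a $G$-conjugate, and $g$ accordingly, exactly one of the following holds.*

- *$L$ and $R$ are not conjugate in $S_n$. Then $\Gamma$ is semisymmetric.*
- *$R=L$. Then $\Gamma$ is semisymmetric if and only if $Lg^xL\ne Lg^{-1}L$ for all $x\in N_{S_n}(L)$.*
- *$G=A_n$, $N_{S_n}(L)=L$ and $R=L^t$ with $t$ odd. Then $\Gamma$ is semisymmetric if and only if $L\,tg\,L\ne L(tg)^{-1}L$.*

**(B)** *Suppose that $\Gamma$ is semisymmetric. Then $\mathrm{Aut}(\Gamma)$ is $A_N$ or $S_N$, where $N\in\{n,n+1\}$.*

*Regard $G$ as a point stabiliser in $\hat G=A_{n+1}$ or $S_{n+1}$. Then $N=n+1$ if and only if $L,R$ are the point stabilisers of subgroups $\hat L,\hat R\le\hat G$ such that $\hat L\cap\hat R^g$ is transitive on the $n+1$ points. In that case $\hat L$ and $\hat R$ are 2-transitive.*

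*Finally, $\mathrm{Aut}(\Gamma)=S_N$ if and only if $G=S_n$, or some odd permutation normalises the stabilisers in $A_N$ of both ends of an edge.*

Corollary 2(4) shows that hypothesis (b) is not needed for semisymmetry. It cannot be dropped from the conclusion $\mathrm{Aut}(\Gamma)=\mathrm{Aut}(T)$.

**Proposition 4.** *Let $p$ be a prime with $p+1\nmid240$, let $G=S_p$, and let $H=\mathrm{AGL}_1(p)$. There is $g\in G$ satisfying (a) and (c) such that $\mathrm B(G,H,H,HgH)$ is semisymmetric with automorphism group $S_{p+1}$.*

For non-alternating $T$ we do not determine the socle of $\mathrm{Aut}(\Gamma)$. That question is related to the study of common suborbits in [LPS02], which we do not use.

The proofs depend on the classification of finite simple groups, chiefly through the maximal factorisations of Liebeck, Praeger and Saxl [LPS90]. Information on maximal subgroups and their conjugacy classes comes from [KL, BHR], and for individual groups from the Atlas [At].

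## 2. Swaps

In Sections 2–4, $\Gamma$ is as in Theorem 1, with parts $U\ni u$ and $W\ni w$. Let $A^+$ be the group of automorphisms preserving each part. A *swap* is an automorphism interchanging the parts.

By primitivity, $\Gamma$ is connected or a perfect matching. So it is vertex-transitive if and only if it has a swap. Also, $A^+$ is faithful on each part: a nontrivial kernel would be transitive on the other part, making $\Gamma$ complete bipartite or edgeless.

In an almost simple primitive group the socle $T$ is not regular. Maximality of the point stabiliser then gives $N_T(T_u)=T_u$, so $T_u$ fixes no point other than $u$.

Call an action *generous* if any two points are interchanged by some group element.

**Lemma 5.** *If $N\le A^+$ acts equivalently and generously on $U$ and $W$, then some swap centralises $N$.*

*Proof.* Let $\theta:U\to W$ be an $N$-equivariant bijection. Applying an element that interchanges $x,y\in U$ shows that $x\sim\theta(y)$ if and only if $y\sim\theta(x)$. So $\theta\cup\theta^{-1}$ is a swap. ∎

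We use the following standard generous actions:

- 2-transitive actions;
- $A_m$ on $k$-subsets, and on partitions into two halves for even $m\ge8$;
- a classical simple group on its singular points;
- $\Omega_{2m-1}(q)$ on maximal totally singular subspaces;
- actions whose permutation character is a sum of distinct real irreducible characters.

**Lemma 6.** *Let $V$ be a nondegenerate unitary space of dimension at least 4, or orthogonal space of dimension at least 7. Let $I(V)$ be its isometry group and $\Omega=I(V)'$. Then $\Omega$ and $I(V)$ have the same orbits on ordered pairs of nonsingular points, and $\Omega$ is generous on each of its orbits of nonsingular points.*

*Proof.* For nonsingular $x,y$, the space $\langle x,y\rangle^\perp$ contains a nondegenerate subspace $Z$, of dimension at least 1 in the unitary case and at least 4 in the orthogonal case. Then $I(V)=I(Z)\Omega$, which proves the first claim.

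If $x,y$ are independent and have equal norm, then $x\mapsto\mu y$, $y\mapsto x$ is an isometry of $\langle x,y\rangle$. Here $\mu=(x,y)/(y,x)$ if $(x,y)\ne0$, and $\mu=1$ otherwise. Witt's lemma and the first claim finish the proof. ∎

We also need a standard fact about forms. Let $q$ be even, and let $Q$ be a quadratic form over $\mathbb F_q$ polarising to a symplectic form $\beta$. The forms polarising to $\beta$ are $Q_v=Q+\beta(v,\cdot)^2$, and

$$Q_v\text{ has the same type as }Q\iff \mathrm{Tr}_{\mathbb F_q/\mathbb F_2}Q(v)=0.\tag{1}$$

When this holds, $c^2Q(v)+c=1$ has a solution, and the transvection $x\mapsto x+c\beta(x,v)v$ interchanges $Q$ and $Q_v$. So the symplectic group is generous on the forms of each type.

**Inclusion theorem** ([LPS87], [P]). *Let $G\le Z\le \mathrm{Sym}(U)$, where $G$ is primitive and almost simple with socle $T$, and $Z$ is not almost simple. Then either $T=\mathrm{PSL}_2(7)$ and $|U|=8$, or $Z\le S_m\wr S_2$ in product action on $U=\Delta_1\times\Delta_2$, where $(T,m)$ is*

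$$(A_6,6),\qquad (M_{12},12),\qquad\text{or}\quad\big(\mathrm{Sp}_4(q),\,q^2(q^2-1)/2\big)\text{ with }q\ge4\text{ even}.$$

In the product case $T$ has exactly two transitive actions of degree $m$, and they are interchanged by $\mathrm{Aut}(T)$. Both are primitive, and both are generous by the remarks above. Since $T$ is transitive on $U$, its actions on $\Delta_1$ and $\Delta_2$ are inequivalent.

**Lemma 7.** *If $G\le Z\le A^+$ and $Z$ is not almost simple, then some swap centralises $T$.*

*Proof.* The inclusion theorem applies on both parts. If $T=\mathrm{PSL}_2(7)$, the two actions are equivalent and 2-transitive, and Lemma 5 applies.

Otherwise write $U=\Delta_1\times\Delta_2$ and $W=\Delta_1'\times\Delta_2'$. The group induced on $\Delta_i$ by $Z\cap(S_m\times S_m)$ contains $T$. By the inclusion theorem it is almost simple, say with socle $J_i$.

The soluble residual of $Z$ is a subdirect subgroup of $J_1\times J_2$ containing $T$. If it were simple, $Z$ would be almost simple. So it equals $J_1\times J_2$. The same argument applies on $W$, and we number the factors so that $J_i$ acts on $\Delta_i'$.

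Let $T_i$ be the projection of $T$ to $J_i$, and put $N=T_1\times T_2\ge T$. Suppose that the $T$-sets $\Delta_1,\Delta_1'$ are inequivalent. Then so are $\Delta_2,\Delta_2'$, and $T_i$ is transitive on $\Delta_i\times\Delta_i'$ for both $i$. Thus $N$ is transitive on $U\times W$, which is impossible. Hence $N$ acts equivalently and generously on $U$ and $W$, and Lemma 5 applies. ∎

## 3. Descent through a maximal factorisation

In this section $T$ denotes the socle of $M$.

**Proposition 8.** *Let $M<Y\le A^+$ be almost simple groups with socles $T\ne S$. Suppose that $M$ is maximal in $Y$ and primitive on both parts. If a swap $\sigma$ normalises $S$, then some swap normalises $T$.*

Put $H=Y_u$. Then $Y=MH$ is a factorisation into core-free maximal subgroups, so it occurs in [LPS90]. Moreover $T<S$ and $S=TS_u=TS_w$. The automorphism of $S$ induced by $\sigma$ interchanges the $S$-classes of $S_u$ and $S_w$.

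The corrections to the tables of [LPS90] collected in [GLWX, §2.2] do not affect us. One added factorisation has two soluble factors. The others, found in [GGS], do not restrict to factorisations of $S$.

Call a subgroup of $S$ *stable* if its $S$-class is invariant under $\mathrm{Aut}(S)$. Each case is settled by one of three arguments.

- **(F)** If $T^\sigma=T^x$ with $x\in A^+$, then $\sigma x^{-1}$ is the required swap. This Frattini argument applies whenever $T$ is stable.
- **(G)** If $S$ or $T$ acts equivalently and generously on the two parts, Lemma 5 applies. This happens whenever $S_u$ is stable and $S$ is generous on $U$.
- **(P)** The case contradicts the primitivity of $M$.

By (F), we may assume that $T$ is not stable. In particular $\mathrm{Out}(S)\ne1$. If $|\mathrm{Out}(S)|=2$, then $Y=S$ and the outer automorphism moves the class of $M$.

We may also assume $T\ne A_5$. Indeed, $A_5$ has a unique transitive action of each of the degrees $5,6,10$, and each is generous.

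### 3.1. Alternating groups

Let $S=A_m$. Then $m\ge7$, so $Y=S$, and $M$ is transitive on the $m$ points because it is not stable.

Choose a prime $p$ with $m/2<p\le m-3$, or $p=5$ if $m=7$. A transitive subgroup of $S_m$ not containing $A_m$ has order prime to $p$. This follows from Jordan's theorem, or by inspection when $m=7$. Hence $p$ divides $|S_u|=|S_w|$, and both subgroups are intransitive. So both parts are the set of $k$-subsets for the same $k$, and (G) applies.

### 3.2. Sporadic groups

By [LPS90, Table 6], the socles with nontrivial outer automorphism group that occur are $M_{12}$, $M_{22}$, $J_2$, $HS$, $He$, $Suz$ and $Fi_{22}$. Their non-stable almost simple maximal subgroups are:

- $M_{11}$ and $M_{10}{:}2$ in $M_{12}$;
- $A_7$ in $M_{22}$;
- $\mathrm{PSU}_3(5){:}2$ and $M_{11}$ in $HS$;
- $\mathrm{PSL}_3(3){:}2$ in $Suz$;
- $\Omega_7(3)$ and $S_{10}$ in $Fi_{22}$.

The only pair with a common primitive degree is $M_{11}<M_{12}$, with degree 12 or 66. These are the actions on points or pairs from one of the two 12-point sets. Since $T$ fixes a point of one set, both $U$ and $W$ come from the other. So (G) applies.

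### 3.3. Exceptional groups of Lie type

By [HLS] and [LPS90, Table 5], $S$ is $G_2(4)$, $G_2(3^f)$ or $F_4(2^f)$. All maximal subgroups of $G_2(4)$ are stable.

**The case $S=G_2(q)$, $q=3^f$.** Both factors have socle among $\mathrm{SL}_3(q)$, $\mathrm{SU}_3(q)$ and ${}^2G_2(q)'$. The last is stable, so $T$ is one of the first two. Now $|T|_3=|S_u|_3=q^3$ and $|S|_3=q^6$, so $3\nmid|T_u|$. But every core-free maximal subgroup of $M$ meets $T$ in a group of order divisible by 3 [BHR, Tables 8.3–8.6]. So (P) applies.

**The case $S=F_4(q)$, $q$ even.** The factors have socles $\mathrm{Sp}_8(q)$ and ${}^3D_4(q)$. Each type forms two classes, associated with the long-root and the short-root subsystems $D_4$. Inner and field automorphisms fix these classes, and all other automorphisms interchange long and short.

If (F) fails, then $S_u$ and $S_w$ lie in different classes. After applying an automorphism, we obtain $S=B\,N_S(C)$, where $B\cong\mathrm{Sp}_8(q)$ and $C\cong{}^3D_4(q)$ are both of long type. Since $|N_S(C):C|=3$, every conjugate of $B$ meets $C$ in a group $J$ of order

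$$c\,q^4(q^6-1)(q^2-1),\qquad c\in\{1,3\}.$$

Both $B$ and $C$ contain a long-root subsystem subgroup $\mathrm{SL}_3(q)$, and these subgroups are conjugate in $S$. So we may arrange that $\mathrm{SL}_3(q)\le J$. By [K2], the only maximal subgroups of $C$ that contain $\mathrm{SL}_3(q)$ and have order at least $|J|$ are the groups $G_2(q)$. Thus $G_2(q)$ has a subgroup of index $q^2/c$, which is false.

### 3.4. Four small classical groups

- **$\mathrm{PSL}_3(4)$.** By [LPS90, Table 3], $(T,|U|)$ is $(\mathrm{PSL}_2(7),56)$ or $(A_6,120)$. So (P) applies.
- **$\mathrm{PSU}_4(2)\cong\mathrm{PSp}_4(3)$.** All maximal subgroups are stable.
- **$\mathrm{PSU}_4(3)$.** Comparing primitive degrees leaves only $T=\mathrm{PSL}_3(4)$ on the 280 singular points. So (G) applies.
- **$\Omega_7(3)$.** Here $M$ is $G_2(3)$, $\mathrm{Sp}_6(2)$ or $S_9$. Comparing primitive degrees leaves $M=G_2(3)$ and $|U|\in\{351,364,378,3159\}$. The first three are actions on points, and (G) applies.

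In the remaining case $S=\Omega_7(3)$ and $S_u\cong\mathrm{Sp}_6(2)$. The permutation characters on the cosets of $G_2(3)$ and of $\mathrm{Sp}_6(2)$ are $1+260+819$ and $1+168+260+2730$. The outer automorphism interchanges the two characters of degree 260, and also the two classes of $\mathrm{Sp}_6(2)$. So for one of these classes the permutation character shares a nontrivial constituent with $1_T^S$, and $T$ is intransitive in that action. Hence $S_u$ and $S_w$ are conjugate, $\sigma$ induces an inner automorphism, and (F) applies.

### 3.5. The other classical groups, except $\mathrm P\Omega_8^+(q)$

As usual, $P_k$ is the stabiliser of a totally singular $k$-space, $N_1$ that of a nonsingular point, and $N_2^\pm$ that of a nondegenerate 2-space.

In [LPS90, Tables 1–3], retain the entries in which one factor $M$ can be almost simple, and discard the cases already treated. Up to $\mathrm{Aut}(S)$, every remaining entry falls under one of the following cases.

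1. $S$ is linear and $M$ is an antiflag stabiliser. Or $S$ is unitary, $\Omega_{2m+1}(q)$, or $\Omega^\pm_{2m}(q)$ with $q$ even, and $M$ stabilises a nonsingular point or a nondegenerate subspace.
2. $S=\mathrm{Sp}_{2m}(q)$ with $q$ even. Either $T$ is $\mathrm{Sz}(q)$, $G_2(q)$ or $\mathrm{Sp}_{2m}(\sqrt q)'$, or $m\ge3$ and $T$ is $\mathrm{Sp}_{2m/b}(q^b)$ or $\Omega_{2m}^\pm(q)$.
3. $H=P_1$ and $S$ is unitary, orthogonal, or symplectic of odd characteristic. Or $H=N_1$ and $S$ is unitary, $\Omega_{2m+1}(q)$, or $\Omega_{2m}^\pm(q)$ with $q$ even.
4. $S=\mathrm{PSL}_n(q)$, $T=\mathrm{PSp}_n(q)$, and $H$ stabilises a point, a hyperplane or an antiflag.
5. $S=\mathrm{Sp}_4(q)$ with $q\ge4$ even, $T\cong\mathrm{PSL}_2(q^2)$, and $S_u$ is $P_1$, $\mathrm O_4^\pm(q)$ or $\mathrm{Sp}_4(\sqrt q)$.
6. $S=\Omega_7(q)$, $T=G_2(q)$ and $H=N_2^\pm$.
7. $S=\mathrm P\Omega^+_{2m}(q)$, $M$ has type $\mathrm{GL}_m(q).2$, and $H=N_2^-$.
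8. $S=\mathrm P\Omega^\pm_{2m}(q)$ with $q$ odd, $H=N_1$, and $M$ has type $\mathrm{GL}_m(q)$, $\mathrm{GU}_m(q)$, or $\Omega_9(q)$ with $m=8$.
9. $S=\mathrm P\Omega^\pm_{2m}(q)$ with $q$ odd, and $M=N_1$. Here $H$ is $P_m$ or $P_{m-1}$ in plus type, or has type $\mathrm{GL}_m(q)$, $\mathrm{GU}_m(q)$, $\mathrm{Sp}_2(q)\otimes\mathrm{Sp}_m(q)$, or $\Omega_9(q)$ with $m=8$.

**Cases 1–3.** In cases 1 and 2, $T$ is stable. In case 3, $S_u$ is stable and the action is generous (Lemma 6 for $N_1$), so (G) applies.

**Case 4.** The actions of $T$ on points and hyperplanes are equivalent and generous, giving (G). The stabiliser in $T$ of an antiflag $(\langle x\rangle,y^\perp)$ also fixes $(\langle y\rangle,x^\perp)$, giving (P).

**Case 5.** If $S_u\cong\mathrm{Sp}_4(\sqrt q)$, then $|T_u|=q-1$. So $T_u$ lies properly in a cyclic subgroup of $T$ and is not self-normalising, giving (P).

Otherwise take $T=\Omega(Q)$, with $Q$ of minus type. If (F) fails, then $\sigma$ involves the exceptional graph automorphism. So one of $U,W$ is the set of points, or the set of quadratic forms of one type.

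But $T$ is intransitive on points, and it fixes $Q$. By (1), it also has at least $q/2\ge2$ orbits on the forms $Q_v$ of plus type, since $Q(v)$ is invariant. This is a contradiction.

**Case 6.** The $G_2(q)$-invariant cross product gives an $M$-equivariant map $\langle x,y\rangle\mapsto\langle x\times y\rangle$ from $U$ to the nonsingular points. It is not constant, and it is not injective because $|U|>(q^7-1)/(q-1)$. So (P) applies.

**Case 7.** Here $T$ preserves two complementary totally singular subspaces. The projections of an anisotropic 2-space $E$ to these subspaces span a nondegenerate 4-space of plus type. The orthogonal complement of $E$ in that 4-space is a second anisotropic 2-space fixed by $T_E$. So (P) applies.

For cases 8 and 9 we use a standard fact about the spin module in odd characteristic [Ig]. The stabiliser in $\mathrm{Spin}_9(q)$ of a nonsingular spinor is $J\cong\mathrm{Spin}_7(q)$. Under $J$, the natural module decomposes as $1+8$, and the spin module as $1+7+8$.

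**Case 8.** If $T=\Omega_9(q)$, then $M_u$ fixes the unique point of the 9-dimensional module fixed by $J$. It is a proper subgroup of the stabiliser of that point, so (P) applies.

Otherwise both parts are orbits of nonsingular points of the natural module $V$. By Lemma 6, $\mathrm{PO}(V)\le A^+$. The subgroups of type $\mathrm{GL}_m(q)$ form one class under $\mathrm O(V)$, as do those of type $\mathrm{GU}_m(q)$. So (F) applies.

**Case 9.** Let $M=Y_{\langle v\rangle}$. If $H$ is parabolic, each part is a family of maximal totally singular subspaces. Intersection with $v^\perp$ identifies either family, $T$-equivariantly, with the maximal totally singular subspaces of $v^\perp$. So (G) applies.

Otherwise $M_u$ fixes a nondegenerate subspace $E\ni v$, defined as follows.

- For $\mathrm{GL}_m(q)$, take the span of the two components of $v$.
- For $\mathrm{GU}_m(q)$, take $\mathbb F_{q^2}v$.
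- For the tensor type, write $v=a\otimes x+b\otimes y$ and take $\langle a,b\rangle\otimes\langle x,y\rangle$.
- For $\Omega_9(q)$, take the summand $1+7$ for $J$, which is the soluble residual of $M_u$.

Since $M_E<M$, primitivity forces $M_u=M_E$. Hence $H$ contains the image of $\Omega(E^\perp)$, which fixes $E$ pointwise and is absolutely irreducible on $E^\perp$.

In the first three cases this is impossible. The relevant isometries fixing $E$ pointwise respectively preserve both summands, are $\mathbb F_{q^2}$-linear, or have the form $1\otimes h$. In the last case it is impossible because $\Omega(E^\perp)$ is perfect and larger than $J$. So (P) applies.

### 3.6. The groups $S=\mathrm P\Omega_8^+(q)$

We write $\Omega_7(q)$ also for $\mathrm{Sp}_6(q)$ when $q$ is even. We use the following facts from [K1]. There are three natural 8-dimensional modules, permuted by triality. Let $\phi$ generate the standard field automorphisms.

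- For $q$ even, $\mathrm{Out}(S)=S_3\times\langle\phi\rangle$. There are three classes of $\Omega_7(q)$, one for each module.
- For $q$ odd, $\mathrm{Out}(S)=S_4\times\langle\phi\rangle$. There are six classes of $\Omega_7(q)$, permuted as the 2-subsets of $\{1,2,3,4\}$. The two classes belonging to one module have complementary labels $ij,kl$, and the isometry group of that module induces $\langle(ij),(kl)\rangle$.

In both cases $\phi$ fixes all these classes. By [LPS90, Table 4], one of the following holds.

- **(I)** $T=\Omega_8^-(\sqrt q)$ and $S_u\cong\Omega_7(q)$.
- **(II)** $q=3$, $T=\Omega_8^+(2)$, and $S_u$ is $\Omega_7(3)$ or a parabolic subgroup $P_i$ or $P_{ij}$ with $i,j\in\{1,3,4\}$.
- **(III)** $T=\mathrm{PSL}_4(q)$, with $q\le3$ and $M$ of type $N_2^+$; or $T=A_9$ and $q=2$.
- **(IV)** $T=\Omega_7(q)$.

**Case (I).** Here $|T_u|=|G_2(\sqrt q)|$. No maximal subgroup of $M$ meets $T$ in a group of that order [BHR, Tables 8.52–8.53]. So (P) applies.

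**Case (II).** The group $Y/S$ fixes the class of $S_u$, so it is a 2-group and $M\le\Omega_8^+(2).2$. Of the degrees $1080$, $1120$ and $44800$, only $1120$ is a primitive degree of $M$.

If $S_u$ and $S_w$ are conjugate, (G) applies. Otherwise the parts are the singular points and one family of totally singular 4-spaces in a suitable module. The two $S$-orbits on $U\times W$ are incidence and non-incidence, and diagonal automorphisms preserve both. Diagonal automorphisms are transitive on the four classes of $\Omega_8^+(2)$, so (F) applies.

**Cases (III) and (IV) with $S_u\cong\Omega_7(q)$.** Comparing primitive degrees shows that this covers all of (III).

There is a natural module $V$ such that $T$ is intransitive on each $S$-orbit of nonsingular points of $V$, and the class of $T$ is fixed by $\mathrm O(V)$ and by $\phi$. Take the module on which $T$ is reducible, or the deleted permutation module for $A_9$. Neither $S_u$ nor $S_w$ then belongs to $V$.

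If $S_u$ and $S_w$ are conjugate, Lemma 6 gives (G). Suppose they are not. For $q$ even, $\sigma$ interchanges the other two modules and so fixes $V$, giving (F).

For $q$ odd, let $V$ have labels $12,34$. The labels of $S_u,S_w$ lie in $\{13,14,23,24\}$.

- If these labels meet, then $\sigma$ induces $(12)$ or $(34)$ modulo $\langle\phi\rangle$. So (F) applies.
- If they are complementary, they belong to a single module. Its isometry group acts on $\Gamma$ by Lemma 6, and induces the full subgroup of $S_4$ fixing both labels. Since $(12)(34)$ interchanges the labels, we can multiply $\sigma$ by an element of $A^+$ so that it induces $(12)(34)$ modulo $\langle\phi\rangle$. So (F) applies.

**The rest of case (IV).** Let $M=Y_{\langle v\rangle}$ with $v\in V$. Then $S_u$ and $S_w$ are transitive on $\langle v\rangle^S$. Table 4 of [LPS90] leaves three groups of possibilities.

First, $S_u$ may act on $V$ as $P_3$ or $P_4$, or have type $\mathrm{GL}_4(q)$, $\mathrm{GU}_4(q)$, or (for $q$ odd) $\mathrm{Sp}_2(q)\otimes\mathrm{Sp}_4(q)$. The argument for case 9 of §3.5 applies unchanged, also for even $q$.

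Second, $S_u$ may be $\Omega_8^-(\sqrt q)$, or $\mathrm{PSL}_2(q^2)^2.2^2$ with $q\in\{2,4\}$. Then $|T_u|$ is $|G_2(\sqrt q)|$, $120$ or $4080$. These orders give (P), by [BHR, Tables 8.28, 8.29, 8.39 and 8.40].

Third, $(q,S_u)$ may be $(2,A_9)$ or $(3,\Omega_8^+(2))$. The permutation characters of $S$ are

$$1+84+175+700\qquad\text{and}\qquad 1+260+260'+260''+9450+18200,$$

with distinct real constituents. So (G) applies if $S_u,S_w$ are conjugate. Suppose they are not.

For $q=2$ there are three classes of $A_9$. The class acting on $V$ as the deleted permutation module is intransitive on nonsingular points. So $\sigma$ interchanges the other two classes and fixes $V$, giving (F).

For $q=3$, the group $S_4$ permutes the four classes of $\Omega_8^+(2)$ naturally. Let $\mathcal C$ be the set of those classes whose members $B$ satisfy $S=TB$. It is invariant under the stabiliser $\langle(12),(34)\rangle$ of the class of $T$.

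If $\mathcal C$ contained all four classes, every $\Omega_8^+(2)$ would factorise $S$ with every $\Omega_7(3)$. This is false: the roots of $E_8$ modulo 3 give an orbit of only 120 nonsingular points. So $\mathcal C$ is $\{1,2\}$ or $\{3,4\}$, and it consists of the classes of $S_u$ and $S_w$. Thus $\sigma$ preserves $\mathcal C$ and induces an element of $\langle(12),(34)\rangle$, giving (F).

This completes the proof of Proposition 8. ∎

## 4. Proofs of Theorem 1 and Corollary 2

Now $T=\mathrm{Soc}(G)$ again.

*Proof of Theorem 1.* Clearly (ii) implies (i). Assume (i). By Lemma 7, we may suppose that every group between $G$ and $A^+$ is almost simple.

Among the socles of these groups, choose $S$ of least order subject to being normalised by a swap. This is possible because $\mathrm{Soc}(A^+)$ qualifies. Since $\mathrm{Out}(S)$ is soluble, $T\le S$.

Suppose that $T\ne S$. Put $Y=GS$, and let $M$ be a maximal subgroup of $Y$ containing $G$. Then $M$ does not contain $S$, so $\mathrm{Soc}(M)<S$. By Proposition 8, a swap normalises $\mathrm{Soc}(M)$, contradicting minimality. Hence $S=T$, which is (ii).

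For the equivalence with (iii), let $u=L$ and $w=R$. For $x,y\in T$ we have $u^x\sim w^y$ if and only if $yx^{-1}\in D_0$. After multiplication by an element of $T$, a swap normalising $T$ sends $u$ to $w$. It then has the form

$$u^x\mapsto w^{x^\alpha},\qquad w^y\mapsto u^{s\,y^\alpha}\qquad(\alpha\in\mathrm{Aut}(T),\ s\in T).$$

These formulas define a permutation exactly when $L_0^\alpha=R_0$ and $R_0^\alpha=L_0^s$, and that permutation normalises $T$. The images of $u^x$ and $w^y$ are adjacent exactly when $s(yx^{-1})^\alpha\in D_0^{-1}$. So the permutation is an automorphism exactly when $sD_0^\alpha=D_0^{-1}$. ∎

*Proof of Corollary 2.* The graph is regular and edge-transitive, and it is not complete bipartite. So (1) and (2) follow from Theorem 1 and Lemma 7.

If $L=R$, then (iii) forces $s\in N_T(L_0)=L_0$, and so $sD_0^\alpha=D_0^\alpha$. This gives (3).

For (4), maximality gives $K\cap G=H$ and $K=N_{\mathrm{Aut}(T)}(L_0)$. By (c), $K=(K\cap K^g)H$. Hence $KgK=KgH$ and $KgK\cap G=HgH$, as in [GLX, Lemma 2.5]. So $D_0=KgK\cap T$ is invariant under conjugation by $K$. By (3), $\Gamma$ is semisymmetric if and only if $D_0\ne D_0^{-1}$. Since $HgH=HD_0=D_0H$, this is equivalent to (a). ∎

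## 5. Alternating socle

*Proof of Theorem 3(A).* We have $L=N_G(L_0)$, $R=N_G(R_0)$ and $\mathrm{Aut}(T)=S_n$. So the first two cases follow from Corollary 2(2) and (3).

The remaining possibility is that $L,R$ are conjugate in $S_n$ but not in $G$. Then $G=A_n$, $N_{S_n}(L)=L$ and $R=L^t$ with $t$ odd. The first two equations in (iii) say that $\alpha\in Lt$ and $s\in Lt\alpha$. For such $\alpha$ and $s$,

$$sD^\alpha=L\,tg\,L\,t,\qquad D^{-1}=L(tg)^{-1}L\,t.$$

The claim follows from Corollary 2(1). ∎

*Proof of Theorem 3(B).* The graph has no swap, and $X=\mathrm{Aut}(\Gamma)$ is almost simple, say with socle $S\ge T$. Let $u=L$ and $w=Rg$, so that $u\sim w$. In Steps 1–4 assume that $S\ne T$.

**Step 1: $S$ is alternating.** Xia [X, Theorem 1.1] lists the factorisations of non-alternating simple groups with a factor $A_n$. For $n\ge7$ the simple groups are

$$\mathrm{PSU}_3(5),\ \ \mathrm{Sp}_6(2),\ \ \mathrm{Sp}_8(2),\ \ \Omega_7(3),\ \ \Omega_8^+(2),\ \ \mathrm P\Omega_8^+(3),\ \ \Omega_{10}^-(2).$$

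Retaining the entries in which the index of the other factor is a primitive degree of $G$ leaves

$$(S,|U|)=(\mathrm{Sp}_6(2),28),\ (\mathrm{Sp}_6(2),120),\ (\mathrm{Sp}_8(2),120),\ (\Omega_8^+(2),120),\ (\Omega_{10}^-(2),495).$$

Each action is 2-transitive or has rank 3 with distinct subdegrees, so it is generous. By Lemma 5, $S_u$ and $S_w$ are not conjugate. This forces $S=\Omega_8^+(2)$. But then $S=S_uS_w$ and $\Gamma$ is complete bipartite. Hence $S=A_N$ with $N=n+k\ge8$.

**Step 2: $T$ is naturally embedded.** By Lemma 5, $X_u$ and $X_w$ are not both intransitive on the $N$ points. Choose a prime $p$ with $N/2<p\le N-3$. As in §3.1, $p$ does not divide $|X_u|=|X_w|$, so $T$ contains a $p$-cycle.

Being simple, $T$ is generated by $p$-cycles. It therefore has a single nontrivial orbit $\Delta$, on which it is primitive. Either Jordan's theorem gives $T=\mathrm{Alt}(\Delta)$, or $|\Delta|\le p+2\le n+2$. In both cases $|\Delta|=n$. Since $S=TS_u=TS_w$, both $S_u$ and $S_w$ are $k$-transitive.

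**Step 3: $L$ and $R$ are primitive on $\Delta$.** Suppose that $L$ is not. Then $L_0$ contains a 3-cycle, or $n\ge8$ and it contains a double transposition. A primitive group containing a 3-cycle, or of degree at least 9 containing a double transposition, contains the alternating group. So $X_u$ is imprimitive and $k=1$.

Now $L$ preserves the remainder of the block containing the fixed point. By maximality it is the full stabiliser of that set in $G$, so there are just two blocks. By [GLX, Proposition 1.3], for $N\ge7$ a maximal subgroup of $X$ with the same order as a transitive imprimitive maximal subgroup is conjugate to it in $S_N$. Thus both parts are the set of partitions into two halves, contrary to Lemma 5.

The same argument applies to $R$. It follows that $L_0$ and $R_0$ are transitive on $\Delta$, so $S_u$ and $S_w$ are $(k+1)$-transitive.

**Step 4: $k=1$.** Suppose that $k\ge2$. By the classification of multiply transitive groups, $k\le4$. Put $J=X_u\cap X_w$. Edge-transitivity gives $X=GJ$, so $J$ is $k$-homogeneous and hence 2-homogeneous. Also $X_u\ne X_w$, since $\Gamma$ is not a perfect matching.

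If $X_u$ were affine, then $k=2$. Translation by the difference of the two points outside $\Delta$ would give an $L$-invariant partition of $\Delta$ into pairs, contrary to Step 3. The same applies to $X_w$.

So these two 3-transitive groups have socle $\mathrm{PSL}_2(N-1)$ or a Mathieu group. Having equal degree and order, they have socles that are conjugate in $S_N$. As $X_u\ne X_w$ are maximal in $X$, the group $J$ contains neither socle.

For socle $\mathrm{PSL}_2(q)$ with $q\ge8$, and for $M_{22}$, every 2-homogeneous subgroup contains the socle. Hence $X=A_N$, $X_u\cong X_w\cong M_N$, and $(N,J)$ is one of

$$(11,11{:}5),\ (11,\mathrm{PSL}_2(11)),\ (12,\mathrm{PSL}_2(11)),\ (12,M_{11}),\ (23,23{:}11),\ (24,\mathrm{PSL}_2(23)).$$

In each case the transitive subgroups of $M_N$ isomorphic to $J$ form one class. So $N_{S_N}(J)$ is transitive on the conjugates of $M_N$ containing $J$. Since $|N_{S_N}(J):J|\le2$, some $y\in S_N$ interchanges $X_u$ and $X_w$ by conjugation. Then $u^x\mapsto w^{x^y}$, $w^x\mapsto u^{x^y}$ ($x\in X$) is a swap, a contradiction.

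**Step 5: the two criteria.** We have shown that $S=A_N$ with $N\in\{n,n+1\}$.

If $N=n+1$, then $\hat G=GS\le X$. Let $\hat L,\hat R$ be the stabilisers in $\hat G$ of the vertices $L,R$. They are 2-transitive by Step 3. Edge-transitivity gives $\hat G=G(\hat L\cap\hat R^g)$, so $\hat L\cap\hat R^g$ is transitive.

Conversely, suppose that $\hat L,\hat R$ are as in the theorem. Then $\hat G=G(\hat L\cap\hat R^g)$, so $G$ is edge-transitive on $\mathrm B(\hat G,\hat L,\hat R,\hat Rg\hat L)$, with vertex stabilisers $L$ and $R$. This graph is therefore $\Gamma$, and $\hat G\le X$.

Finally, if $G=S_n$ then $X=S_N$. If $G=A_n$, then $S$ is edge-transitive and $X=S(X_u\cap X_w)$. So $X=S_N$ implies that an odd permutation normalises both $S_u$ and $S_w$. Conversely, such a permutation $y$ gives the automorphism $u^x\mapsto u^{x^y}$, $w^x\mapsto w^{x^y}$ ($x\in S$), which lies outside $S$. ∎

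*Proof of Proposition 4.* Let $S_{p+1}$ act on $\mathbb Z/(p+1)$, with $G=S_p$ the stabiliser of $0$. Choose a copy $P$ of $\mathrm{PGL}_2(p)$ in its natural action that contains the translation group $C$. Then $P$ is self-normalising in $S_{p+1}$, and

$$E=N_P(C)=\{x\mapsto\pm x+b\}$$

is maximal in $P$. The subgroup $H=P\cap G\cong\mathrm{AGL}_1(p)$ is maximal in $G$.

Since $p+1\nmid240$, there is a unit $a$ with $a^4\ne1$, and hence $a^2\ne\pm1$. Let $g$ be the permutation $x\mapsto ax$. Then $g$ normalises $E$ but not $P$, so $P\cap P^g=E$.

Suppose that $PgP=Pg^{-1}P$. Then some $y\in S_{p+1}$ interchanges $P$ and $P^g$ by conjugation. It normalises $E$, hence $C$, and so $y\in Pg\cap N_{S_{p+1}}(C)=Eg$. Also $y^2\in N_P(C)=E$. Thus $g^2\in E$, contrary to $a^2\ne\pm1$.

Therefore (a) holds, and (c) holds with $K=H$. The graph is semisymmetric by Corollary 2(4). Since $P\cap P^g$ is transitive, Theorem 3(B) shows that its automorphism group is $S_{p+1}$. ∎
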